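# Evasive sets from Bézout's inequality alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim, Nie and Zeng proved that $\mathbb F_q^n$ contains a set of $\Omega(q^{n-k})$ points meeting every $k$-dimensional variety of degree at most $d$ in $O_{d,k}(n^{1+1/2+\dots+1/k})$ points. We give a one-page proof that uses only Bézout's inequality and the basic properties of dimension and degree. It works for every $q$ and partitions $\mathbb F_q^n$ into at most $q^k$ sets with this intersection property. We also give short proofs of their two companion theorems, on twisted varieties and on the number of evasive sets, without Chow varieties or hypergraph containers.

## 1. Introduction

An affine *variety* is a Zariski closed subset of $\overline{\mathbb F}_q^{\,n}$. It may be reducible and need not be defined over $\mathbb F_q$. Its *degree* is the sum of the degrees of its irreducible components. We write $Z(f_1,\dots,f_s)$ for the common zero set of polynomials $f_1,\dots,f_s$.

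Fix positive integers $d$ and $k$, and put $H_k=1+\frac12+\dots+\frac1k$. A *test variety* is a possibly empty variety of dimension at most $k$ and degree at most $d$. A set $S\subseteq\mathbb F_q^n$ is *$(d,k,r)$-evasive* if it meets every test variety in fewer than $r$ points. Slicing by parallel $k$-flats shows that $|S|<rq^{n-k}$. The question is how small $r$ can be when $|S|=\Omega(q^{n-k})$.

### Previous results

Dvir and Lovett [DL] constructed such sets explicitly for $d=1$, with $r$ of order $n^k$. Dvir, Kollár and Lovett [DKL] treated general $d$, and Sudakov and Tomon [ST] gave a random algebraic construction for $d=1$. The recent explicit constructions in [B+] concern a different regime, $|S|=q^{(1-\varepsilon)n}$.

The best bound we know is the main theorem of Lim, Nie and Zeng [LNZ, Theorem 1.1]: as $q\to\infty$, one can take $r=O_{d,k}(n^{H_k})$. We know of no proof other than theirs. It first constructs a twisted complete intersection, using Chow varieties, the Azcue–Lehmann formula for their dimension, closedness of the associated incidence variety, theorems on fibre dimension, and reducedness of generic complete intersections. It then passes to $\mathbb F_q$ by the Schwartz–Zippel lemma and the Lang–Weil bound.

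### What is new

Our main contribution is a proof that uses none of these tools. It gives a slightly stronger statement.

**Theorem 1.** *There is a constant $C=C(d,k)$ such that the following holds for every $n\ge k$ and every prime power $q$. There is a polynomial map $f:\mathbb F_q^n\to\mathbb F_q^k$ each of whose fibres meets each test variety in at most $Cn^{H_k}$ points.*

*In particular, the largest fibre is a $(d,k,r)$-evasive set of size at least $q^{n-k}$, with $r=(C+1)n^{H_k}$.*

The key observation is that the set of $\mathbb F_q$-points of a test variety is determined by at most $d(d+1)^k$ of those points. Hence only $q^{O(n)}$ test varieties matter. Their union is a single variety of dimension at most $k$, which we cut down one dimension at a time. The size bound is then the pigeonhole principle.

Section 2 contains the entire proof. Sections 3 and 4 are not needed for it. They reprove the two companion results, [LNZ, Theorems 1.2 and 1.3].

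A projective variety of codimension $k$ in $\mathbb P^n$ is *$d$-twisted* if its intersection with every variety of dimension $k$ and degree at most $d$ has dimension zero.

**Theorem 2.** *Let $n\ge k$. Over any algebraically closed field, $\mathbb P^n$ contains a smooth $d$-twisted complete intersection of codimension $k$ and degree $O_{d,k}(n^{H_k})$. Every $d$-twisted complete intersection of codimension $k$ has degree at least $(n/k^2)^{H_k}$.*

Our proof avoids Chow varieties. It also avoids the Debarre–Manivel theorem, which [LNZ] uses for the lower bound.

**Theorem 3.** *For all integers $n,r>k$ and every prime power $q$, at most $\exp(16r^2q^{n-k})$ subsets of $\mathbb F_q^n$ meet every $k$-flat in fewer than $r$ points.*

In [LNZ], the bound $2^{O(q^{n-k})}$ is proved using hypergraph containers, container-clique trees and balanced supersaturation. We replace all three with a variance estimate and a double count. The case $r\le k$ follows by monotonicity in $r$. The condition $k<n$ is necessary, since all $q^n$ singletons are counted.

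### Credit for ideas

Cutting a variety with random polynomials of degrees about $M^{1/i}$ is due to Bukh [Bu], building on [BBK, Co]. Lim, Nie and Zeng brought this choice of degrees to the present problem. We keep it and prove the cutting step directly. The induction in Lemma 4 is a familiar way to use Bézout's inequality; compare [HS]. The reduction of the lower bound in Theorem 2 to finding linear subspaces is from [LNZ], and our greedy way of finding them is classical. Lemma 5 is a form of the standard incidence bound for designs [Hae].

## 2. Proof of Theorem 1

We use **Bézout's inequality** ([He, Theorem 1]; see also [Fu, Example 12.3.1]). For any two varieties $X$ and $Y$,
$$\deg(X\cap Y)\le \deg X\cdot\deg Y.$$
We also use the following basic properties of dimension and degree.

* A proper subvariety of an irreducible variety has smaller dimension.
* On an irreducible variety of dimension $i$, some $i$ of the coordinate functions are algebraically independent.
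* The zero set of a polynomial of degree at most $D$, where $D\ge1$, has degree at most $D$.
* A variety $X$ has at most $\deg X$ irreducible components. In particular, $|X|\le\deg X$ if $\dim X\le0$.

The *trace* of a variety $X$ is $X\cap\mathbb F_q^n$. Put $h=d(d+1)^k$.

**Lemma 4.** *Test varieties have at most $q^{hn}$ distinct nonempty traces.*

*Proof.* Let $P\neq\emptyset$ be the trace of a test variety $X$. Choose a minimal set $B\subseteq P$ such that every test variety containing $B$ contains $P$. Then $B$ is nonempty. It determines $P$, because $P$ is the intersection of the traces of all test varieties containing $B$. So it suffices to show that $|B|\le h$.

By minimality, for each $b\in B$ some test variety $X_b$ contains $B\setminus\{b\}$ but not $P$. It therefore does not contain $b$. We claim that every variety $Y$ of dimension at most $j$ satisfies
$$|Y\cap B|\le(d+1)^j\deg Y.$$
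This is clear for $j=0$. For $j\ge1$, by summing over components, we may assume that $Y$ is irreducible and contains some $b\in B$. Then $Y\cap X_b$ has dimension at most $j-1$ and degree at most $d\deg Y$. It contains every point of $Y\cap B$ except $b$. By induction,
$$|Y\cap B|\le1+(d+1)^{j-1}d\deg Y\le(d+1)^j\deg Y.$$
Taking $Y=X$ and $j=k$ gives $|B|\le h$. ∎

*Proof of Theorem 1.* For a positive integer $M$, put
$$D_i=i\lceil M^{1/i}\rceil,\qquad R=dD_1\cdots D_k\le d\,2^k k!\,M^{H_k}.$$
Since $R$ grows polynomially in $M$, there is an integer $c=c(d,k)\ge2(h+1)$ such that $R<2^{M/2}$ whenever $M\ge c$. Take $M=cn$. Then $R\le C(d,k)\,n^{H_k}$. Also $hn+k\le M/2$, so
$$Rq^{hn+k}<q^M.\tag{1}$$

Choose one test variety for each nonempty trace, and let $W_k$ be their union. Then $\dim W_k\le k$, and $\deg W_k\le dq^{hn}$ by Lemma 4. For $i=k,k-1,\dots,1$, we will choose $f_i\in\mathbb F_q[x_1,\dots,x_n]$ of degree at most $D_i$ so that
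$$W_{i-1}:=W_i\cap Z(f_i^q-f_i)=\bigcup_{a\in\mathbb F_q}\bigl(W_i\cap Z(f_i-a)\bigr)$$
has dimension at most $i-1$. Given that $\dim W_i\le i$, it suffices for $f_i$ to be nonconstant on every $i$-dimensional component of $W_i$.

Pick $f_i$ uniformly at random, and let $Y$ be such a component. Choose $i$ coordinates that are algebraically independent on $Y$, and consider the monomials in them with all exponents in $\{1,\dots,\lceil M^{1/i}\rceil\}$. There are at least $M$ of these monomials, all of degree at most $D_i$. No nontrivial linear combination of them is constant on $Y$. Hence, once the other coefficients of $f_i$ are fixed, at most one choice of their coefficients makes $f_i$ constant on $Y$. Thus
$$\Pr(f_i\text{ is constant on }Y)\le q^{-M}.$$
By Bézout's inequality and (1), the number of components of $W_i$ is at most
$$\deg W_i\le dq^{hn}\prod_{j=i+1}^k(qD_j)\le Rq^{hn+k}<q^M.$$
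By the union bound, a suitable $f_i$ exists.

Let $f=(f_1,\dots,f_k)$, let $a\in\mathbb F_q^k$, and let $X$ be one of the chosen test varieties. The variety
$$X\cap Z(f_1-a_1,\dots,f_k-a_k)$$
lies in $W_0$, so it is finite. By Bézout's inequality, it has at most $dD_1\cdots D_k=R$ points. Every nonempty trace is the trace of a chosen variety. So every fibre of $f$ in $\mathbb F_q^n$ meets every test variety in at most $R$ points. ∎

## 3. Proof of Theorem 2

In this section, varieties are projective over an algebraically closed field $K$. We use four textbook facts.

**(F1)** The common zeros of $t$ forms of positive degree on a variety of dimension $j\ge t$ form a nonempty set of dimension at least $j-t$ [Har, Theorem I.7.2].

**(F2)** An irreducible variety of dimension $j$ and degree at most $d$ lies in a linear space of dimension at most $j+d-1$ [EH, Proposition 0]. It is also the common zero set of some forms of degree $d$ ([He, Proposition 3], applied in affine charts).

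**(F3)** If $k\le n$ forms of positive degree have linearly independent gradients at every common zero in $\mathbb P^n$, they generate the ideal of a smooth complete intersection of codimension $k$. The degree of any complete intersection is the product of the degrees of its defining forms. See [Ei, Theorem 18.15] and [Har, §I.7 and Exercise II.8.4].

**(F4)** Algebraically closed fields of the same characteristic satisfy the same first-order sentences in the language of rings (the Lefschetz principle; see [Ma, §2.2]).

### Existence

Put
$$m=\min(n,k+d-1),\qquad s=\binom{k+2d-1}{d},\qquad M=(k+d)(n+1)+s^2,$$
and again let $D_i=i\lceil M^{1/i}\rceil$. Then $D_1\cdots D_k=O_{d,k}(n^{H_k})$.

Call a variety *admissible* if it has dimension at most $k$ and is the image, under a linear embedding $\mathbb P^m\to\mathbb P^n$, of the zero set of $s$ forms of degree $d$. Zero forms are allowed. The space of degree-$d$ forms on $\mathbb P^m$ has dimension at most $s$, so an admissible variety is specified by at most $M$ scalars. By (F2), every irreducible variety of dimension at most $k$ and degree at most $d$ is admissible.

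By (F1) and (F3), it suffices to find forms $f_i$ of degree $D_i$ such that:

* **(a)** their gradients are linearly independent at every point of $V=Z(f_1,\dots,f_k)$;
* **(b)** $\dim(V\cap X)\le0$ for every admissible $X$.

A variety has dimension at most $j$ exactly when some $j+1$ linear forms have no common zero on it. So for fixed $n,d,k$, the existence of such $f_i$ is a first-order sentence. By (F4), we may assume that $K$ has infinite transcendence degree over its prime field. Choose all the coefficients of $f_1,\dots,f_k$ to be algebraically independent over the prime field.

The following observation replaces the union bound.

> $(*)$ Let $E\subseteq L\subseteq K$ be fields. Suppose that $c_1,\dots,c_N\in K$ are algebraically independent over $E$ and satisfy $e$ independent homogeneous linear equations over $L$. Then $\operatorname{trdeg}(L/E)\ge e$.

Indeed, $N\le\operatorname{trdeg}(L(c_1,\dots,c_N)/E)\le\operatorname{trdeg}(L/E)+N-e$.

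*Proof of (a).* Suppose that $x\in V$ and $\sum_i\lambda_i\nabla f_i(x)=0$ with $\lambda\ne0$. After relabelling and scaling, we may assume that $x_0=1$ and that some $\lambda_i=1$. The field $L$ generated by the entries of $x$ and $\lambda$ then has transcendence degree at most $n+k-1$ over the prime field. The coefficients of the $f_i$ satisfy the following $n+k$ linear equations over $L$:
$$f_i(x)=0\quad(1\le i\le k),\qquad \sum_i\lambda_i\,\partial_\ell f_i(x)=0\quad(1\le\ell\le n).$$
These equations are independent, since in the chart $x_0=1$ the value and first derivatives at $x$ of a polynomial of degree at most $D_i$ can be prescribed arbitrarily. This contradicts $(*)$.

*Proof of (b).* We show by downward induction on $i$ that $X_i=X\cap Z(f_{i+1},\dots,f_k)$ has dimension at most $i$. This holds for $X_k=X$. For the inductive step, let $i\ge1$ and let $Y$ be an $i$-dimensional component of $X_i$. We must show that $f_i$ does not vanish identically on $Y$.

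Let $E$ be the field generated by the coefficients of $f_{i+1},\dots,f_k$. Adjoin the scalars specifying $X$, and let $L$ be the algebraic closure of the result in $K$. Then $\operatorname{trdeg}(L/E)\le M$. Since $X_i$ is defined over the algebraically closed field $L$, the ideal of its component $Y$ is generated over $L$. Thus vanishing on $Y$ is a system of linear equations over $L$ in the coefficients of a form of degree $D_i$.

This system has rank at least $M+1$. Indeed, in an affine chart meeting $Y$, the monomials chosen as in Section 2, together with $1$, are linearly independent on $Y$. By $(*)$, the coefficients of $f_i$ do not satisfy the system. This proves (b).

### The lower bound

Let $V$ be a $d$-twisted complete intersection whose ideal is generated by forms $f_1,\dots,f_k$ of degrees $e_1\ge\dots\ge e_k$. Fix $i$. Let $U\subseteq K^{n+1}$ be a maximal linear subspace on which $f_i,\dots,f_k$ vanish, and let $v_1,\dots,v_j$ be a basis of $U$.

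We have $j\le i$. Otherwise $\mathbb P(U)$ contains an $i$-plane $\Lambda$, and $V\cap\Lambda=Z(f_1,\dots,f_{i-1})\cap\Lambda$ has positive dimension by (F1). Since $\Lambda$ lies in a $k$-plane, this contradicts twistedness.

Let $U'$ be a complement of $U$. For $v\in U'$ and $i\le a\le k$, expand
$$f_a(t_1v_1+\dots+t_jv_j+v)$$
as a polynomial in $t_1,\dots,t_j$. Its terms of degree $e_a$ vanish, because $f_a$ vanishes on $U$. There are at most $e_a^{\,j}\le e_i^{\,i}$ monomials of lower degree, and their coefficients are forms of positive degree in $v$.

Over all $a$, this gives at most $ke_i^{\,i}$ forms. By the maximality of $U$, they have no common zero in $\mathbb P(U')$, which has dimension $n-j$. So (F1) gives
$$ke_i^{\,i}\ge n+1-j\ge n+1-k\ge n/k.$$
Hence $e_i\ge(n/k^2)^{1/i}$ for every $i$, and $\deg V=e_1\cdots e_k\ge(n/k^2)^{H_k}$. ∎

## 4. Proof of Theorem 3

In this section, *evasive* means meeting every $k$-flat of $\mathbb F_q^n$ in fewer than $r$ points. We show that for at least half of the points $x$ of a large evasive set $S$, the point $x$ lies in a short list determined by $S\setminus\{x\}$.

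Put $Q=q^{n-k}$, and let $F$ be a uniformly random $k$-flat. For distinct points $x$ and $y$, symmetry gives
$$\Pr(x\in F)=\frac1Q,\qquad \Pr(x,y\in F)=\frac{q^k(q^k-1)}{q^n(q^n-1)}\le\frac1{Q^2}.\tag{2}$$

**Lemma 5.** *For any event $A$ and any $\delta>0$, at most $Q/(4\delta^2)$ points $x$ satisfy $\Pr(A)-\Pr(A\mid x\in F)\ge\delta$.*

*Proof.* Let $U$ be the set of these points. By (2), the variance of $|U\cap F|$ is at most $|U|/Q$. The variance of $\mathbf 1_A$ is at most $1/4$. By Cauchy–Schwarz,
$$\frac{\delta|U|}{Q}\le-\operatorname{Cov}\bigl(\mathbf 1_A,|U\cap F|\bigr)\le\frac12\sqrt{\frac{|U|}{Q}},$$
which gives the claim. ∎

*Proof of Theorem 3.* Let $N_m$ be the number of evasive sets of size $m$. We prove that
$$N_m\le(8rQ/m)^{2r}N_{m-1}\qquad(m\ge1).\tag{3}$$
Since $N_0=1$, the theorem then follows:
$$\sum_mN_m\le\sum_m\left(\frac{(8rQ)^m}{m!}\right)^{2r}\le\left(\sum_m\frac{(8rQ)^m}{m!}\right)^{2r}=e^{16r^2Q}.$$

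If $m\ge rQ$, then $N_m=0$. If $m<8r$, then (3) follows from $N_m\le q^nN_{m-1}$ and $q^n\le Q^{k+1}\le Q^{2r}$. So assume that $8r\le m<rQ$, and put
$$\theta=\frac{m}{8rQ}<\frac18,\qquad\delta=\frac{\theta^{r-1}}4.$$
Call a point $x$ *exceptional for* a set $T$ if, for some $j\in\{0,\dots,r-1\}$,
$$\Pr(|T\cap F|=j)-\Pr\bigl(|T\cap F|=j\bigm| x\in F\bigr)\ge\delta.\tag{4}$$
By Lemma 5, each $T$ has at most $rQ/(4\delta^2)=4rQ\,\theta^{2-2r}$ exceptional points.

Let $S$ be an evasive set of size $m$. We claim that at least half of the points $x\in S$ are exceptional for $S\setminus\{x\}$. Put $p_i=\Pr(|S\cap F|=i)$, and choose $j\ge0$ to maximize $p_j\theta^{-j}$. Since $p_i=0$ for $i\ge r$, the maximum exists and $j<r$. By maximality, $p_{j+1}\le\theta p_j$ and
$$1=\sum_i p_i\le p_j\theta^{-j}\sum_{i\ge0}\theta^i\le2p_j\theta^{-j}.$$
In particular, $p_j\ge\theta^j/2\ge2\delta$. For $x\in S$, put
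$$u(x)=\Pr\bigl(|S\cap F|=j\text{ and }x\in F\bigr)+\Pr\bigl(|S\cap F|=j+1\bigm| x\in F\bigr).$$
For $T=S\setminus\{x\}$, the left side of (4) is at least $p_j-u(x)$. Moreover,
$$\sum_{x\in S}u(x)=jp_j+Q(j+1)p_{j+1}\le(r+rQ\theta)\,p_j\le\frac{mp_j}4.$$
So at least half of the points $x\in S$ have $u(x)\le p_j/2$. For these points $p_j-u(x)\ge\delta$, which proves the claim.

Finally, count the pairs $(S,x)$ in which $S$ is evasive of size $m$ and $x\in S$ is exceptional for $S\setminus\{x\}$. Since $S\setminus\{x\}$ is also evasive, we obtain
$$\frac m2\,N_m\le4rQ\,\theta^{2-2r}N_{m-1}.$$
Hence $N_m\le\theta^{1-2r}N_{m-1}\le\theta^{-2r}N_{m-1}$, which is (3). ∎
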